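\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cQ{{\mathcal Q}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Independent blocking and the Erlang fixed point\\ in loss networks of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a loss network with fixed routes of at most $K$ links, in which any two links share offered traffic at most $\delta$. The Erlang fixed point approximates its equilibrium by treating the links as independent. It has long been expected to become exact as $\delta\to0$, and this was known for special families of networks. We prove that its error, averaged over the traffic, is at most $9K^3\delta$ for every topology, all capacities and all loads. The order $\delta$ is optimal. A second bound covers diverse routing, large capacities and mixtures of the two. The average cannot be replaced by a maximum over routes when $K\ge3$. The main step is to show that the correlation between any two links is of order $\delta$.
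\end{abstract}

{\em Keywords and phrases}: Loss networks. Erlang fixed point. Diverse routing.

{\em AMS subject classification numbers}: 60K35, 60K30, 90B15.

{\em Running head}: Independent blocking in loss networks.

\section{Introduction}

Let $J$ be a finite set of \emph{links}, where link $j$ has $C_j\ge1$ circuits. Fix $K\ge2$ and a family of nonempty subsets of $J$ of size at most $K$, called \emph{routes}, which cover $J$. Each route $r$ has a rate $\nu_r>0$.

A configuration $n=(n_r)$ gives the number of calls on each route, subject to $N_j(n):=\sum_{r\ni j}n_r\le C_j$ for all $j$. For $s\subset J$, let $a_s(n)$ be the indicator that $N_j(n)<C_j$ for all $j\in s$, and write $a_j=a_{\{j\}}$. The \emph{loss network} is the Markov process with generator
\begin{equation}\label{generator}
\cL f(n)=\sum_r\nu_ra_r(n)\,[f(n+e_r)-f(n)]+\sum_r n_r\,[f(n-e_r)-f(n)],
\end{equation}
where $e_r$ is a single call on $r$. Thus calls request route $r$ at rate $\nu_r$. A call is lost if some link of $r$ is full, and otherwise it holds one circuit on each link of $r$ for an exponential time of mean one. The process is reversible for
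\begin{equation}\label{product}
\pi(n)=\frac1Z\prod_r\frac{\nu_r^{n_r}}{n_r!}.
\end{equation}
We write $\P$ and $\E$ for probability and expectation under $\pi$. The \emph{loss probability} of $r$ is $L_r=1-\E a_r$, its \emph{carried traffic} is $x_r=\E n_r=\nu_r(1-L_r)$, and we set $u_j=\E a_j$ and $\Lambda=\sum_r\nu_r$.

Formula \eqref{product} is of little use for computing $L_r$ in a large network. One starts instead from the balance equations of a single link,
\begin{equation}\label{balance}
(i+1)\,\P(N_j=i+1)=\E\big[R_j\one_{\{N_j=i\}}\big]\quad(i<C_j),
\qquad R_j:=\sum_{r\ni j}\nu_r\,a_{r\setminus\{j\}}.
\end{equation}
If the links were independent, $N_j$ would be a Poisson variable of parameter $\E R_j$ conditioned to be at most $C_j$. Let
\[
\alpha_c(\rho)=\frac{\sum_{i<c}\rho^i/i!}{\sum_{i\le c}\rho^i/i!}
\]
be the acceptance probability of an isolated link with $c$ circuits and load $\rho$. Independence would lead to
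\begin{equation}\label{efp}
\rho_j^*=\sum_{r\ni j}\nu_r\prod_{k\in r\setminus\{j\}}\alpha_{C_k}(\rho^*_k),\qquad j\in J,
\end{equation}
and to the predictions $L_r^*=1-\prod_{j\in r}\alpha_{C_j}(\rho_j^*)$ and $x_r^*=\nu_r(1-L_r^*)$. This is the \emph{Erlang fixed point}, or reduced load approximation, the standard tool for evaluating such networks; see the surveys \cite{kelly91,zz}. It has been justified in two regimes. In the first, the network is fixed and its links are large.

\begin{theorem}[Kelly \cite{kelly86}]\label{kelly}
The system \eqref{efp} has a unique solution. If the links and routes are fixed, and all rates and capacities are multiplied by a common factor tending to infinity, then $L_r-L_r^*\to0$ for every $r$.
\end{theorem}

The second regime is \emph{diverse routing}. The capacities need not grow, but the traffic common to two links,
\[
\nu_{jk}:=\sum_{r\supset\{j,k\}}\nu_r,\qquad \delta:=\max_{j\ne k}\nu_{jk},
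\]
becomes small. Whitt \cite{whitt} proposed that the approximation should then be exact, and proved a law of large numbers on bounded time intervals for symmetric networks. The basic result in equilibrium concerns the symmetric star network.

\begin{theorem}[Ziedins and Kelly \cite{zk}; see also Hunt \cite{hunt}]
Suppose that there are $M$ links of capacity $C$, and that every pair of links is a route of rate $\nu/(M-1)$. For fixed $C$ and $\nu$, $L_r-L^*_r\to0$ as $M\to\infty$.
\end{theorem}

These proofs depend on symmetry. When $K=2$ one can also use the theory of random matchings \cite{hl,kkayll,kkim} and its extension to larger capacities on locally tree-like graphs \cite{salez}. That theory breaks down for routes of three links; see Lee \cite{lee}. To our knowledge, it has remained open whether diverse routing alone makes blocking independent and the fixed point accurate. We answer both questions.

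As Asselah, Ferrari and Groisman \cite{afg} do for Fleming--Viot systems, we bound pair correlations and use this to close the nonlinear equation for the means. They control the spread of influence in a graphical construction and deduce that pair correlations are of order $1/N$. Here $\delta$ plays the part of $1/N$. Their correlation bound grows exponentially in time, as do the earlier interaction graph bounds of Graham and M\'el\'eard \cite{gm} for loss networks. In \cite{afg} the growth is offset by uniform convergence of the limiting evolution. We use instead a Bochner-type inequality. The resulting estimate holds in equilibrium, at every link. Set
\[
\eps:=9K^3\delta .
\]

\begin{proposition}\label{chaos}
Assume $\eps\le1$. For every set of links $s\subset J$,
\begin{equation}\label{chaos.eq}
\Big|\log\E a_s-\sum_{j\in s}\log u_j\Big|\le 9K\delta\,|s|(|s|-1).
\end{equation}
\end{proposition}

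The bound does not involve the number of links, the capacities or the loads. It implies that the true equilibrium is described exactly by the fixed point of a network with slightly different rates.

\begin{theorem}\label{main}
Assume $\eps\le1$. There are rates $\tilde\nu_r\in[e^{-\eps}\nu_r,e^{\eps}\nu_r]$ whose Erlang fixed point predicts the carried traffic $x_r$ on every route $r$. Moreover,
\begin{equation}\label{main.eq}
\sum_r\nu_r|L_r-L_r^*|\le\eps\sum_r\frac{x_r+x_r^*}2\le\eps\Lambda
\qquad\text{and}\qquad
\sum_r\nu_r(L_r-L_r^*)^2\le\eps^2\Lambda .
\end{equation}
\end{theorem}

\paragraph{Large links.} The two regimes can be merged by measuring shared traffic against capacity. Let
\[
\eta:=\max_{j\ne k}\frac{\nu_{jk}}{C_jC_k}.
\]

\begin{theorem}\label{universal}
Every network satisfies
$\ \sum_r\nu_r|L_r-L_r^*|\le12K\eta^{1/10}\Lambda$.
\end{theorem}

We have $\eta\le\delta$, and $\eta\to0$ in the regime of Theorem~\ref{kelly}. More generally, if each link $j$ is offered at most $AC_j$, then $\nu_{jk}/(C_jC_k)\le A/\max(C_j,C_k)$. For bounded $A$ and $K$, the approximation can therefore fail on average only if two small links share a non-negligible amount of traffic. We do not claim that the exponent $1/10$ is optimal.

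\paragraph{Individual routes.} Proposition~\ref{chaos} holds everywhere in the network, whereas \eqref{main.eq} is an average. This difference cannot be removed, because the system \eqref{efp} may amplify small errors.

\begin{theorem}\label{single}
\emph{(a)} If $K=2$, $\eps\le1$ and $\sum_{r\ni j}\nu_r\le A$ for all $j$, then $|L_r-L_r^*|\le(1+3A)\eps$ for every route $r$.

\emph{(b)} There are networks with $K=3$, unit capacities, $\sum_{r\ni j}\nu_r\le19$ for all $j$, and $\delta$ arbitrarily small, in which $|L_r-L_r^*|\ge1/270$ for some route $r$.
\end{theorem}

\begin{remark}\rm
The order $\delta$ in \eqref{main.eq} is optimal. Take unit capacities and the routes $\{0,i\}$, $1\le i\le M$, each of rate $\delta=1/M$. Then $1-L_r=1/2$. The predicted acceptance probabilities $p$ of link $0$ and $q$ of link $i$ satisfy $p=1/(1+q)\ge1/2$ and $q=1/(1+\delta p)$. Hence $1-L_r^*=pq=1/(2+\delta p)$, and $L_r^*-L_r\ge\delta/10$ on every route.
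\end{remark}

\begin{remark}\rm
The equilibrium law is \eqref{product} for all holding time distributions of mean one \cite{kelly91}, so the results hold for these too. We do not treat alternative routing, or calls that need several circuits of one link.
\end{remark}

Section~\ref{sec.graphical} studies the influence of one call and derives a variance bound for $R_j$. Section~\ref{sec.chaos} turns this bound into Proposition~\ref{chaos}. Theorems~\ref{main}, \ref{universal} and \ref{single} are proved in Sections~\ref{sec.main}, \ref{sec.universal} and \ref{sec.single}.

\section{Graphical construction}\label{sec.graphical}

In this section and the next, $\delta$ is any upper bound for the $\nu_{jk}$ with $9K^3\delta\le1$. We also allow links of capacity zero, which we call \emph{closed}. These hypotheses are preserved when capacities are changed or rates are decreased. Set
\[
\theta:=\tbinom K2\delta\le\tfrac12,\qquad \kappa:=2K\delta\le\tfrac1{18}.
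\]

Attach to each route $r$ an independent Poisson process of marks $(t,h)\in(0,\infty)^2$ with intensity $\nu_r\,dt\,e^{-h}dh$. A mark is a request made at time $t$ which, if accepted, lasts for a time $h$. The calls present at time $0$ receive independent exponential durations. Reading the marks in chronological order gives a process $\xi^n_t$ with generator \eqref{generator}, simultaneously for all initial configurations $n$. Let $P_t=e^{t\cL}$.

For a route $s$, put $D_sg(n)=g(n+e_s)-g(n)$ if $a_s(n)=1$, and $D_sg(n)=0$ otherwise. The \emph{influence} of a call on $s$ upon an observable $f$ is
\[
\psi_s(t):=D_sP_tf .
\]
When $a_s(n)=1$, it is the mean of $f(\xi_t^{n+e_s})-f(\xi_t^n)$. The two copies make the same moves until the extra call ends, or until a request arrives that only the second copy can accept. To describe the latter event, let $T(n)$ be the set of links with exactly one free circuit. For $s,r\subset J$, define the \emph{collision} indicator
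\[
\chi_{sr}:=a_s\,a_r\,\one_{\{s\cap r\cap T\ne\emptyset\}}.
\]
If $a_s\not\equiv0$, let $\cL^s$ be the generator of the network with one circuit removed from each link of $s$. Its state space is $\{a_s=1\}$, and it is reversible for $\pi(\,\cdot\mid a_s=1)$.

\begin{lemma}\label{identities}
For any $s\subset J$ and any function $g$, on $\{a_s=1\}$,
\begin{equation}\label{id1}
\cL g=\cL^sg+\sum_r\nu_r\chi_{sr}D_rg .
\end{equation}
If $s$ is a route, then also, on $\{a_s=1\}$,
\begin{equation}\label{id2}
D_s\cL g=\cL^sD_sg-D_sg-\sum_r\nu_r\chi_{sr}D_rg .
\end{equation}
\end{lemma}

\begin{proof}
On $\{a_s=1\}$, a request on $r$ is accepted by the original network and refused by the reduced one exactly when $\chi_{sr}=1$. All other transitions agree, which gives \eqref{id1}. From $n+e_s$, the extra call ends at rate one and the remaining calls move as in the reduced network. Hence
\[
\cL g(n+e_s)=\cL^s[g(\cdot+e_s)](n)-D_sg(n).
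\]
Subtracting \eqref{id1} gives \eqref{id2}.
\end{proof}

By \eqref{id2}, the influence evolves according to
\[
\frac{d}{dt}\psi_s=\cL^s\psi_s-\psi_s-\sum_r\nu_r\chi_{sr}\psi_r .
\]
The last term is the branching of influence. Bounding it in absolute value gives exponential growth, as for the influence sets of \cite{afg}. However, it comes with a minus sign, and $\chi$ is almost positive semidefinite. Indeed,
\begin{equation}\label{gram}
\chi_{sr}=a_sa_r\Big(\sum_{l\in T}\one_{\{l\in s\}}\one_{\{l\in r\}}-\beta_{sr}\Big),
\qquad 0\le\beta_{sr}\le b_{sr}:=(|s\cap r|-1)_+,
\end{equation}
where $\beta_{sr}=(|s\cap r\cap T|-1)_+$. Since $b_{sr}$ is at most the number of pairs in $s\cap r$,
\begin{equation}\label{rows}
\sum_r\nu_rb_{sr}\le\theta\qquad\text{whenever }|s|\le K.
\end{equation}

Define
\[
\cE(g)=\sum_r\nu_r\E(D_rg)^2,\qquad
\cQ(g)=\E\sum_{l\in T}\Big(\sum_{r\ni l}\nu_rD_rg\Big)^2 .
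\]
The next lemma is an instance of the Bochner method for jump processes of Boudou, Caputo, Dai Pra and Posta \cite{bcdp}. Positivity of the interaction kernel was exploited in this way by Kondratiev, Kuna and Ohlerich \cite{kko} for continuum gases. A related eigenvalue condition is used in \cite{cccyz} for the hard-core model. Those works aim at a spectral gap; we also need the term $\cQ$.

\begin{lemma}\label{bochner}
For every $g$,
\begin{equation}\label{bochner.eq}
\E(\cL g)^2\ge(1-\theta)\,\cE(g)+\cQ(g).
\end{equation}
In particular, $\sum_r\nu_r\E\psi_r(t)^2\le e^{-2(1-\theta)t}\cE(f)$.
\end{lemma}

\begin{proof}
Reversibility gives $-\E[f\cL g]=\sum_s\nu_s\E[D_sf\,D_sg]$ for all $f,g$. Take $f=\cL g$ and use \eqref{id2}:
\[
\E(\cL g)^2=-\sum_s\nu_s\E\big[a_s\,D_sg\;\cL^sD_sg\big]+\cE(g)
+\E\sum_{s,r}\nu_s\nu_r\chi_{sr}D_sg\,D_rg .
\]
The first term is nonnegative, because $\cL^s$ is reversible for $\pi(\,\cdot\mid a_s=1)$. By \eqref{gram} and \eqref{rows}, the last term is at least
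\[
\cQ(g)-\E\sum_{s,r}\nu_s\nu_rb_{sr}\frac{(D_sg)^2+(D_rg)^2}2\ge\cQ(g)-\theta\cE(g).
\]
This proves \eqref{bochner.eq}. The second assertion follows from $\frac d{dt}\cE(P_tf)=-2\E(\cL P_tf)^2$.
\end{proof}

Call a function $W=\sum_sw_sa_s$ \emph{diffuse} if the sum runs over sets $s\subset J$ with $|s|\le K-1$, the weights are nonnegative, and $\sum_{s\ni l}w_s\le\delta$ for every link $l$. Each $R_j$ is diffuse.

\begin{lemma}\label{variance}
If $W$ is diffuse, then $\Var W\le\kappa\,\E W$.
\end{lemma}

\begin{proof}
Let $g=\int_0^\infty(P_tW-\E W)\,dt$, so that $-\cL g=W-\E W$ and $D_rg$ is the time integral of the influence of $r$ upon $W$. Since $\E[a_s\cL^sg]=0$, identity \eqref{id1} gives
\[
\Var W=-\E[W\cL g]=-\E\sum_{s,r}w_s\nu_r\chi_{sr}D_rg .
\]
So a call contributes only if it both collides with a term of $W$ and influences $W$ later. By \eqref{gram},
\begin{equation}\label{two.terms}
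\Var W\le\E\sum_{l\in T}\Big(\sum_{s\ni l}w_sa_s\Big)\Big|\sum_{r\ni l}\nu_rD_rg\Big|
+\E\sum_{s,r}w_sa_s\,\nu_rb_{sr}|D_rg| .
\end{equation}
We apply Cauchy--Schwarz to both terms. As $\sum_l(\sum_{s\ni l}w_sa_s)^2\le K\delta W$, the first is at most $(K\delta\,\E W)^{1/2}\cQ(g)^{1/2}$. By \eqref{rows} and $\sum_sw_sb_{sr}\le\sum_sw_s|s\cap r|\le K\delta$, the second is at most $(\theta\,\E W)^{1/2}(K\delta\,\cE(g))^{1/2}$. Using $\theta\le1-\theta$ and \eqref{bochner.eq}, we get
\[
\Var W\le(2K\delta\,\E W)^{1/2}\big(\cQ(g)+\theta\cE(g)\big)^{1/2}
\le(\kappa\,\E W)^{1/2}(\Var W)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{chaos}}\label{sec.chaos}

We first recall some properties of Erlang's formula. Number the circuits of an isolated link with load $\rho>0$, and let each call take the lowest free circuit. The first $c$ circuits carry $\rho\alpha_c(\rho)$ calls on average, so circuit $c$ is busy with probability $p=\rho(\alpha_c-\alpha_{c-1})>0$. It is released at rate one and seized at rate at most $\rho$, whence $p\le\rho/(1+\rho)$. Differentiating the definition of $\alpha_c$, we obtain for $c\ge1$
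\begin{equation}\label{erlang}
0<-\frac{d}{d\rho}\log\alpha_c(\rho)=\alpha_c(\rho)-\alpha_{c-1}(\rho)\le\frac1{1+\rho}.
\end{equation}
In particular $\alpha_c(\rho)$ decreases in $\rho$, while $\rho\alpha_c(\rho)$ increases.

The next lemma shows that the capacity of one link has little effect on the mean of a diffuse function.

\begin{lemma}\label{cavity}
Fix a link $k$, and let $\E_c$ denote the equilibrium expectation when $C_k$ is replaced by $c$. Let $W$ be a diffuse function none of whose sets contains $k$, and assume $\E_0R_k\le\E_0W$. Then, for all $c\ge0$,
\[
e^{-2\kappa}\,\E_0W\le\E_cW\le e^{\kappa}\,\E_0W .
\]
In particular, this holds for $W=R_k$.
\end{lemma}

\begin{proof}
Multiply the rates of the routes through $k$ by $z\in[0,1]$, leaving the functions $R=R_k$ and $W$ unchanged. Neither function depends on the capacity of $k$. Let $Z_c(z)$ and $\E_{c,z}$ be the normalizing constant and the expectation, and put
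\[
\rho_c(z)=\E_{c,z}R,\qquad\sigma_c(z)=\E_{c,z}W .
\]
The functions $\rho_0,\sigma_0$ are constant, and $\rho_c(0)=\rho_0$, $\sigma_c(0)=\sigma_0$. For $c\ge1$ and any $F$, differentiation of \eqref{product} gives
\begin{equation}\label{derivative}
\frac d{dz}\big(Z_c\,\E_{c,z}F\big)=Z_{c-1}\,\E_{c-1,z}\Big[\sum_{r\ni k}\nu_ra_{r\setminus\{k\}}(n)F(n+e_r)\Big].
\end{equation}
For $F=1$ the bracket is $R$. For $F=W$ it is $RW-\Gamma$, where
\[
0\le\Gamma\le\sum_sw_sa_s\sum_{l\in s}\nu_{kl}\le\frac\kappa2\,W,
\]
because a new call on $r$ can only decrease $a_s$, and only if $r$ meets $s$. Therefore
\begin{equation}\label{ode}
\sigma_c'=\frac{Z_{c-1}}{Z_c}\Big[\rho_{c-1}(\sigma_{c-1}-\sigma_c)+\Cov_{c-1,z}(R,W)-\E_{c-1,z}\Gamma\Big].
\end{equation}
Taking $W=R$ gives the same equation for $\rho_c$. Note that $Z_{c-1}/Z_c\le1$. By Lemma~\ref{variance}, the covariance is at most $\kappa\sqrt{\rho_{c-1}\sigma_{c-1}}$ in absolute value.

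Fix $\bar c$, and let $M(z)=\max_{c\le\bar c}\max(\rho_c,\sigma_c)$ and $m(z)=\min_{c\le\bar c}\sigma_c$. These functions are Lipschitz, and $M(0)=m(0)=\sigma_0$. The first term in the bracket of \eqref{ode} is nonpositive at a maximizing index and nonnegative at a minimizing one. Thus, almost everywhere,
\[
M'\le\kappa M,\qquad m'\ge-\tfrac32\kappa M .
\]
It follows that $M(1)\le e^\kappa\sigma_0$ and $m(1)\ge\big(1-\frac32(e^\kappa-1)\big)\sigma_0\ge e^{-2\kappa}\sigma_0$, since $\kappa\le1/18$.
\end{proof}

We can now compare each link with an isolated one. Let $\hat\rho_j$ be the mean of $R_j$ when link $j$ is closed.

\begin{lemma}\label{onelink}
Let $C_j\ge1$. There is $\tilde\rho_j\in[e^{-2\kappa}\hat\rho_j,e^\kappa\hat\rho_j]$ such that $\E N_j=\tilde\rho_j\,\alpha_{C_j}(\tilde\rho_j)$. Moreover,
\begin{equation}\label{onelink.eq}
\Big|\log\frac{u_j}{\alpha_{C_j}(\tilde\rho_j)}\Big|\le3\kappa
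\qquad\text{and}\qquad
\Big|\log\frac{u_j}{\alpha_{C_j}(\hat\rho_j)}\Big|\le3\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_c$, $\ell_c$ and $\rho_c$ be the means of $a_j$, $N_j$ and $R_j$ when link $j$ has capacity $c$. Conditioning on $\{N_j<c\}$ amounts to lowering that capacity to $c-1$. Together with \eqref{balance}, this gives $\ell_c=v_c\rho_{c-1}$ and $c-\ell_c=v_c(c-\ell_{c-1})$. Eliminating $v_c$,
\begin{equation}\label{recursion}
\ell_0=0,\qquad \ell_c=\frac{c\,\rho_{c-1}}{c-\ell_{c-1}+\rho_{c-1}} .
\end{equation}
The right side is nondecreasing in $\rho_{c-1}\ge0$ and in $\ell_{c-1}\in[0,c-1]$. For an isolated link all the $\rho_c$ equal its load $\rho$, and the solution is $\rho\alpha_c(\rho)$.

By Lemma~\ref{cavity}, all the $\rho_c$ lie in $I=[e^{-2\kappa}\hat\rho_j,e^\kappa\hat\rho_j]$. By induction, $\ell_c$ lies between the values of $\rho\alpha_c(\rho)$ at the endpoints of $I$. The intermediate value theorem now provides $\tilde\rho_j$.

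If $\hat\rho_j=0$, then $N_j=0$ almost surely and \eqref{onelink.eq} is trivial. Otherwise, with $C=C_j$, we have $u_j=\tilde\rho_j\alpha_C(\tilde\rho_j)/\rho_{C-1}$. The first bound follows since $\tilde\rho_j,\rho_{C-1}\in I$. For the second, write
\[
\frac{u_j}{\alpha_C(\hat\rho_j)}=\frac{\tilde\rho_j\alpha_C(\tilde\rho_j)}{\hat\rho_j\alpha_C(\hat\rho_j)}\cdot\frac{\hat\rho_j}{\rho_{C-1}} .
\]
By \eqref{erlang}, the first factor lies between $1$ and $\tilde\rho_j/\hat\rho_j$, hence in $[e^{-2\kappa},e^\kappa]$. The second lies in $[e^{-\kappa},e^{2\kappa}]$.
\end{proof}

We now prove that, for distinct links $j,k$ of positive capacity,
\begin{equation}\label{pair}
\Big|\log\frac{\E[a_ja_k]}{u_ju_k}\Big|\le9\kappa .
\end{equation}
The claim is symmetric in $j$ and $k$. We may thus assume that, when both links are closed, the mean of $R_k$ is at most the mean $\sigma$ of $R_j$. Let
\[
W=\sum_{r\ni j,\ r\not\ni k}\nu_ra_{r\setminus\{j\}} .
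\]
Then $W\le R_j\le W+\delta$, and $W=R_j$ when $k$ is closed. Write $\hat\rho_j(c)$ and $u_j(c)$ for the values of $\hat\rho_j$ and $u_j$ when $k$ has capacity $c$. Lemma~\ref{cavity}, applied to the network with $j$ closed, gives $e^{-2\kappa}\sigma\le\hat\rho_j(c)\le e^\kappa\sigma+\delta$. Hence
\[
e^{-2\kappa}(1+\sigma)\le1+\hat\rho_j(c)\le e^\kappa(1+\sigma)\qquad\text{for all }c\ge0 .
\]
By \eqref{erlang}, $\log\alpha_{C_j}(\hat\rho_j(c))$ varies by at most $3\kappa$ as $c$ varies. By \eqref{onelink.eq}, $\log u_j(c)$ varies by at most $9\kappa$. The ratio in \eqref{pair} is $u_j(C_k-1)/u_j(C_k)$, so \eqref{pair} follows.

Finally, let $s=\{j_1,\dots,j_q\}$ and write
\[
\E a_s=\prod_{i=1}^q\E\big[a_{j_i}\mid a_{j_1}=\dots=a_{j_{i-1}}=1\big].
\]
The $i$-th factor is the value of $u_{j_i}$ after one circuit has been removed from each of $j_1,\dots,j_{i-1}$. Remove them one at a time. By \eqref{pair}, applied to the intermediate networks, each removal changes $\log u_{j_i}$ by at most $9\kappa$. The total change is at most $9\kappa\binom q2=9K\delta\,q(q-1)$. \qed

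\section{Proof of Theorem~\ref{main}}\label{sec.main}

Take $\tilde\rho_j$ from Lemma~\ref{onelink}, abbreviate $\tilde u_j=\alpha_{C_j}(\tilde\rho_j)$ and $u_j^*=\alpha_{C_j}(\rho_j^*)$, and define
\[
\tilde\nu_r:=\frac{x_r}{\prod_{j\in r}\tilde u_j}=\nu_r\,\frac{\E a_r}{\prod_{j\in r}\tilde u_j}.
\]
By \eqref{chaos.eq} and \eqref{onelink.eq},
\[
|\log(\tilde\nu_r/\nu_r)|\le9K^2(K-1)\delta+6K^2\delta\le\eps .
\]
Also $\sum_{r\ni j}x_r=\E N_j=\tilde\rho_j\tilde u_j$, that is,
\begin{equation}\label{efp.tilde}
\tilde\rho_j=\sum_{r\ni j}\tilde\nu_r\prod_{k\in r\setminus\{j\}}\tilde u_k .
\end{equation}
So $\tilde\rho$ is the Erlang fixed point for the rates $\tilde\nu$, and it predicts the carried traffic $x_r$.

It remains to compare the two fixed points. We use the monotonicity behind Kelly's uniqueness proof \cite{kelly86}. We have
\begin{equation}\label{logratio}
\log\frac{x_r}{x_r^*}=\log\frac{\tilde\nu_r}{\nu_r}+\sum_{j\in r}\log\frac{\tilde u_j}{u_j^*}.
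\end{equation}
Multiply by $x_r-x_r^*$ and sum over $r$. With $\Delta:=\sum_r|x_r-x_r^*|=\sum_r\nu_r|L_r-L_r^*|$, this gives
\[
\sum_r(x_r-x_r^*)\log\frac{x_r}{x_r^*}\le\eps\Delta+\sum_j(\tilde\rho_j\tilde u_j-\rho_j^*u_j^*)\log\frac{\tilde u_j}{u_j^*}\le\eps\Delta .
\]
The last step holds because $\rho\alpha_c(\rho)$ increases and $\alpha_c(\rho)$ decreases. The logarithmic mean is at most the arithmetic mean, so
\[
S:=\sum_r\frac{2(x_r-x_r^*)^2}{x_r+x_r^*}\le\eps\Delta .
\]
Let $X=\frac12\sum_r(x_r+x_r^*)\le\Lambda$. Cauchy--Schwarz gives $\Delta^2\le SX\le\eps\Delta X$. Hence $\Delta\le\eps X$ and $S\le\eps^2X$. Since $x_r+x_r^*\le2\nu_r$, we have $\sum_r\nu_r(L_r-L_r^*)^2\le S$, and \eqref{main.eq} is proved. \qed

\section{Proof of Theorem~\ref{universal}}\label{sec.universal}

We cut large links into pieces. This makes the routing diverse, and changes the free energy only slightly.

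Let $\Phi(\nu)=\log Z$. Its counterpart for the fixed point comes from the convex program of \cite{kelly86}. By \eqref{erlang} and $\rho\alpha_c(\rho)\le c$, the map $\rho\mapsto y=-\log\alpha_c(\rho)$ is an increasing bijection of $[0,\infty)$, and $U_c(y):=\rho\alpha_c(\rho)$ is increasing in $y$. Set
\begin{equation}\label{program}
\Phi^*(\nu)=\inf_{y\in[0,\infty)^J}\Big\{\sum_r\nu_re^{-\sum_{j\in r}y_j}+\sum_j\int_0^{y_j}U_{C_j}(v)\,dv\Big\}.
\end{equation}
The function in braces is convex, and by \eqref{efp} its gradient vanishes at $y_j^*=-\log u_j^*$. So $y^*$ is a minimizer. It follows that $z\mapsto\Phi^*(z\nu)$ is concave, lies between $0$ and $z\Lambda$, and has supergradient $\sum_r\nu_r(1-L_r^*(z\nu))$ at $z>0$. The derivative of $\Phi(z\nu)$ is $\sum_r\nu_r(1-L_r(z\nu))$. Integrating \eqref{main.eq} over $z\in(0,1]$, we find
\begin{equation}\label{free1}
|\Phi(\nu)-\Phi^*(\nu)|\le\eps\Lambda\qquad\text{if }\eps\le1 .
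\end{equation}

\begin{lemma}\label{splitting}
Let $B\ge1$ be an integer and $\gamma=B^{-1/2}$. If $K\gamma\le1$ and $36K^3B^2\eta\le1$, then
\[
|\Phi(\nu)-\Phi^*(\nu)|\le(2K\gamma+36K^3B^2\eta)\,\Lambda .
\]
\end{lemma}

\begin{proof}
Call a link \emph{large} if its capacity is at least $B$. Cut each large link $j$ into pieces with capacities $C_{ji}\in[B,2B)$ adding up to $C_j$, and regard any other link as a single piece. Let every call choose piece $i$ of link $j$ with probability $p_{ji}=C_{ji}/C_j\le2B/C_j$, independently over the links of its route. This defines a new network with the same $K$ and $\Lambda$, in which two pieces share traffic at most $4B^2\eta$. We mark its quantities with a bar. By \eqref{free1},
\begin{equation}\label{free2}
|\bar\Phi-\bar\Phi^*|\le36K^3B^2\eta\,\Lambda .
\end{equation}

First, we compare $\Phi$ with $\bar\Phi$. Let $q_j(N)$ be the probability that $N$ independent choices put at most $C_{ji}$ calls on each piece $i$ of $j$. The multinomial theorem gives $\bar Z=Z\,\E\prod_jq_j(N_j)$. For a large link, the bounds $(c/e)^c\le c!\le e\sqrt c\,(c/e)^c$ yield
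\[
-\log q_j(C_j)\le\sum_i\big(1+\log\sqrt{C_{ji}}\big)\le\sum_i\sqrt{C_{ji}}\le\gamma C_j .
\]
Walkup \cite{walkup} proved that the binomial convolution $\sum_m\binom Nm f_mg_{N-m}$ of two nonnegative log-concave sequences without internal zeros is again such a sequence. Now $q_j$ is the binomial convolution of the sequences $p_{ji}^m\one_{\{m\le C_{ji}\}}$, so it is log-concave. As $q_j(0)=1$, we get $q_j(N)\ge e^{-\gamma N}$ for $N\le C_j$. This is trivially true for the other links. By Jensen's inequality,
\begin{equation}\label{free3}
0\le\Phi-\bar\Phi\le\gamma\sum_j\E N_j\le K\gamma\Lambda .
\end{equation}

Second, we compare $\Phi^*$ with $\bar\Phi^*$. Let $\Psi$ be the infimum \eqref{program} with the integral replaced by $C_jy_j$ for each large link. Then $\Phi^*\le\Psi\le\Lambda$. Also $\bar\Psi=\Psi$. Indeed, replacing the variables $y_{ji}$ of the pieces of $j$ by their average $\sum_ip_{ji}y_{ji}$ preserves the linear terms and, by Jensen's inequality, does not increase the exponential ones.

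In an isolated link with $\alpha_c=e^{-v}$, at least $m$ circuits are free with probability $\alpha_c\alpha_{c-1}\cdots\alpha_{c-m+1}\le e^{-mv}$. Summing over $m\ge1$ gives $U_c(v)\ge c-1/v$. Thus $U_c(v)\ge(1-\gamma)c$ for $c\ge B$ and $v\ge\gamma$, and so
\[
\int_0^yU_c(v)\,dv\ge(1-\gamma)\,c\,(y-\gamma)_+ .
\]
Consequently, the function in \eqref{program} at $y$ is at least $1-K\gamma$ times the function defining $\Psi$, evaluated with $(y_j-\gamma)_+$ in place of $y_j$ at the large links. Hence $\Phi^*\in[\Psi-K\gamma\Lambda,\Psi]$. The same holds for $\bar\Phi^*$, so $|\Phi^*-\bar\Phi^*|\le K\gamma\Lambda$. Combining this with \eqref{free2} and \eqref{free3} proves the lemma.
\end{proof}

We now pass from free energies to loss probabilities. If $\eta=0$, Theorem~\ref{main} applies with $\eps=0$. Otherwise let $\zeta=(K^2\eta)^{1/10}$ and $\tau=6\sqrt K\,\zeta$. We show that $\Delta\le2\tau\Lambda$, which implies the theorem. Since $\Delta\le\Lambda$, we may assume $\tau<1/2$.

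Let $h_r$ be the sign of $x_r-x_r^*$, and put $\nu_r'=\nu_re^{\tau h_r}\le2\nu_r$. Jensen's inequality, and the use of $y^*$ as a test point in \eqref{program}, give respectively
\begin{align*}
\Phi(\nu')-\Phi(\nu)&=\log\E\, e^{\tau\sum_rh_rn_r}\ge\tau\sum_rh_rx_r,\\
\Phi^*(\nu')-\Phi^*(\nu)&\le\sum_rx_r^*(e^{\tau h_r}-1)\le\tau\sum_rh_rx_r^*+\tau^2\Lambda .
\end{align*}
Take $B=\lceil\zeta^{-4}/4\rceil$. As $\zeta<1/12$, we have $B\le\zeta^{-4}/3$. So $\gamma\le2\zeta^2$ and $36K^3B^2\eta\le4K\zeta^2$. Since $K\zeta^2<1/144$, Lemma~\ref{splitting} applies to both $\nu$ and $\nu'$. It bounds $|\Phi-\Phi^*|$ by $8K\zeta^2\Lambda$ at $\nu$ and by $24K\zeta^2\Lambda$ at $\nu'$. Subtracting the two displayed inequalities,
\[
\tau\Delta\le32K\zeta^2\Lambda+\tau^2\Lambda\le2\tau^2\Lambda ,
\]
as required. \qed

\section{Proof of Theorem~\ref{single}}\label{sec.single}

\paragraph{Routes of two links.} Let $d=\max_j|\log(\tilde u_j/u_j^*)|$. When $K=2$, comparing \eqref{efp} with \eqref{efp.tilde} gives $|\log(\tilde\rho_j/\rho_j^*)|\le\eps+d$. Both $\rho_j^*$ and $\tilde\rho_j\le e^\kappa\hat\rho_j$ are at most $A'=3A/2$. By \eqref{erlang},
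\[
d\le\frac{A'}{1+A'}\,(\eps+d),\qquad\text{so that}\qquad d\le A'\eps .
\]
Then \eqref{logratio} gives $|L_r-L_r^*|\le|\log(x_r/x_r^*)|\le\eps+2d\le(1+3A)\eps$, which is (a).

\paragraph{Routes of three links.} We use an unstable recursion on a tree. The instability is known, and underlies Lee's counterexample \cite{lee} to a conjecture of Kahn on random matchings. We place the true network exactly at the unstable point, and let the error of \eqref{efp} supply the perturbation.

All capacities are one. Start from a root link of height $H$. Each link of height $h\ge1$ is the top of $M_h$ routes of rate $\lambda_h=18/M_h$, and each of these routes consists of that link and two new links of height $h-1$. Each link of height $0$ also carries a one-link route of rate $2$. Take any $M_1\ge18$, and $M_h=20000M_1$ for $h\ge2$. Then $\delta=\lambda_1$ is as small as we wish, and every link is offered at most $19$.

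Let $v_h$ be the probability that a link of height $h$ is free in the network formed by that link and its descendants. Decomposing \eqref{product} according to the call that uses this link,
\[
v_0=\frac13,\qquad v_h=\phi(v_{h-1}),\qquad\text{where }\ \phi(v)=\frac1{1+18v^2}.
\]
Since $\phi(1/3)=1/3$, the root is free with probability exactly $1/3$.

By uniqueness, the predicted acceptance probability of a link depends only on its height. Call it $v_h^*$; it is at least $1/20$. Put $\beta=\lambda_1/1000$, so that $\lambda_h=\beta/20$ for $h\ge2$. Equations \eqref{efp} read
\[
\frac1{v_0^*}=3+\lambda_1v_0^*v_1^*,\qquad
\frac1{v_h^*}=1+18(v^*_{h-1})^2+\lambda_{h+1}v_h^*v_{h+1}^*\quad(1\le h\le H),
\]
where the last term is absent for $h=H$. Let $d_h=|v_h^*-1/3|$. The first equation gives $v_0^*\ge1/4$ and $d_0=\lambda_1(v_0^*)^2v_1^*/3\ge\beta$. The second gives $|v_h^*-\phi(v_{h-1}^*)|\le\beta/20$. Now
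\[
\phi(v)-\frac13=\Big(\frac13-v\Big)\frac{2+6v}{1+18v^2},
\]
and the last fraction is at least $1.1$ on $[0,2/5]$. As $\phi$ is decreasing, it follows that
\[
d_h\ge1.1\,\min(d_{h-1},1/15)-\beta/20 .
\]
By induction, $d_h\ge\min(1.05^h\beta,1/15)$. Choose $H$ so large that $1.05^H\beta\ge1/15$.

By symmetry, all routes $r$ through the root have the same $L_r$ and the same $L_r^*$. Their total rate is $18$, so $18(1-L_r)=2/3$ and $18(1-L_r^*)=1-v_H^*$. Therefore $|L_r-L_r^*|=d_H/18\ge1/270$, which is (b). \qed

\end{document}
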